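\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Bal}{\operatorname{Bal}}
\newcommand{\dir}[1]{\overrightarrow{#1}}

\begin{document}
\title[Quantized balanced measures]{Quantized balanced measures in arbitrary characteristic and on arbitrary vertex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeMarco and Faber introduced a quantized form of the equation $f^*\nu=(\deg f)\nu$, attached to a non-archimedean rational function $f$ and a finite set of vertices in the Berkovich projective line. Okuyama computed the measures that solve it for all high iterates of $f$. He did so for one vertex, in characteristic $0$, under a tameness condition and two further hypotheses. We compute them for every base field, every $f$ and every vertex set. Without tameness, or in positive characteristic, the solution set can be infinite-dimensional. We also decide when the solution is unique, and we strengthen the equations so that only the projections of balanced measures survive.
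\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is an algebraically closed field, complete for a non-trivial non-archimedean absolute value, and $k$ is its residue field. The characteristics of $K$ and $k$ are arbitrary. We write $\sP^1\supset\bP^1=\bP^1(K)$ for the Berkovich projective line, $\cS_G$ for the Gauss point, and $\rho$ for the hyperbolic metric on $\sH^1=\sP^1\setminus\bP^1$. A non-constant $h\in K(z)$ acts on $\sP^1$, and it pulls back Radon measures according to the rule $h^*\delta_y=\sum_{h(x)=y}(\deg_xh)\delta_x$. We fix $f\in K(z)$ of degree $d>1$ and put
\[
L:=d^{-1}f^*.
\]
A Radon probability measure $\nu$ is \emph{balanced} if $L\nu=\nu$. Let $\nu_f$ be the equilibrium measure of $f$, and let $E(f)\subset\bP^1$ be its exceptional set. At most one point $\xi\in\sH^1$ satisfies $f^{-1}(\xi)=\{\xi\}$. We call it $\xi_f$ when it exists; otherwise, conditions such as $\xi_f\notin\Gamma$ are understood to hold.

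\subsection{Vertex sets and quantization}
A \emph{vertex set} is a finite non-empty set $\Gamma$ of type II points. Its \emph{cells} are the points of $\Gamma$ and the components of $\sP^1\setminus\Gamma$. Let $M^1(\Gamma)$ be the set of countably supported probability measures on the set of cells. We evaluate these measures on unions of cells. A Radon probability measure $\lambda$ on $\sP^1$, or an element $\lambda$ of $M^1(\Gamma')$ with $\Gamma'\supset\Gamma$, has a projection
\[
[\lambda]=[\lambda]_\Gamma\in M^1(\Gamma),\qquad [\lambda]_\Gamma(U):=\lambda(U).
\]
By convention, the empty set has the single cell $\sP^1$.

Let $h\in K(z)$ be non-constant and let $U$ be a cell of $\Gamma$. The function $y\mapsto(h^*\delta_y)(U)$ takes a constant value $m_{V,U}(h)$ on each cell $V$ of $\Gamma\cup h(\Gamma)$. The quantized pullback of DeMarco--Faber \cite[\S4]{DF} sends $\omega'\in M^1(\Gamma\cup h(\Gamma))$ to the measure $(h^*_\Gamma\omega')(U):=\sum_Vm_{V,U}(h)\,\omega'(V)$.

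Let $\Delta_f(\Gamma)$ be the set of $\omega\in M^1(\Gamma)$ such that, for every $n\gg1$, some $\omega_n\in M^1(\Gamma\cup f^n(\Gamma))$ satisfies
\begin{equation}\label{eq:def}
d^{-n}(f^n)^*_\Gamma\,\omega_n=\omega=[\omega_n]_\Gamma .
\end{equation}
Let $\Delta_f^\dag(\Gamma)$ be the subset obtained by requiring that $\omega_n$ charge no vertex. For $\Gamma=\{\cS_G\}$ these are the sets $\Delta_f$ and $\Delta_f^\dag$ of \cite{O1}. The set $\Bal_f(\Gamma)$ of projections of balanced measures is always contained in $\Delta_f(\Gamma)$.

\subsection{Earlier work}
DeMarco and Faber used these equations to identify the limit of the maximal entropy measures of a degenerating complex family. Their description of the solutions \cite[Theorem 4.10]{DF} allowed only projections of balanced measures. It was corrected by Okuyama \cite[Theorem A]{O1}, who assumes that
\[
\Char K=0,\qquad \Gamma=\{\cS_G\},\qquad \cS_G\ne\xi_f,\qquad f\text{ fixes each point of }E(f).
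\]
He proves that either $\Delta_f=\{[\nu_f]\}$, or $f^n(\cS_G)$ tends to some $a\in E(f)$ along the interval $(\cS_G,a]$. In the second case he assumes further that $f$ is \emph{tame} near $a$, in the sense that the locus $\{\deg_xf=d\}$ is an interval near $a$. He then describes $\Delta_f$ by two real parameters and finds that $\Delta_f^\dag$ is the segment joining $[\nu_f]$ to $[\delta_a]$.

Other approaches to the complex limit theorem \cite{Fav,FG,KN,O2,O3} avoid computing $\Delta_f$, and to our knowledge \cite[Theorem A]{O1} has remained the most general computation. We remove all five of its hypotheses. The examples in Section \ref{sec:examples} show that the answer changes if one drops tameness, or characteristic $0$, or the restriction to one vertex.

\subsection{Germs and their asymptotic multiplicities}
A \emph{germ} based at a type II point $\cS$ is either $\cS$ itself or a tangent direction at $\cS$. To a germ $g$ we attach a set $U_g$, namely $\{\cS\}$ or the component of $\sP^1\setminus\{\cS\}$ in that direction. A non-constant $h$ sends $g$ to a germ $h(g)$ based at $h(\cS)$, with a multiplicity $m_g(h)$. This is $\deg_\cS h$ if $g=\cS$, and the directional local degree otherwise.

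A direction \emph{lies in} a subset of $\sP^1$ if one of its initial segments $(\cS,\cS']$ does. Each germ thus lies in exactly one cell of $\Gamma$, and $[\delta_g]_\Gamma$ denotes the unit mass on that cell. Put
\[
\kappa_n(g):=\frac{m_g(f^n)}{d^n}=\prod_{j=0}^{n-1}\frac{m_{f^j(g)}(f)}{d},\qquad \kappa(g):=\lim_{n\to\infty}\kappa_n(g)\in[0,1].
\]
Write $g'\sim g$ if $f^n(g')=f^n(g)$ for some $n$. When $\kappa(g)>0$, the class of $g$ is finite and
\[
\mu_g:=\sum_{g'\sim g}\kappa(g')\,\delta_{g'}
\]
has total mass $1$ (Lemma \ref{lem:mu}).

\subsection{Main result: the computation of $\Delta_f(\Gamma)$}

\begin{mainth}\label{th:A}
Let $K$ be of any characteristic, let $f\in K(z)$ have degree $d>1$, and let $\Gamma$ be any vertex set. Put $\Gamma^*:=\Gamma\setminus\{\xi_f\}$, and let $G$ be the set of germs $g$ based in $\Gamma^*$ with $\kappa(g)>0$. A measure $\omega\in M^1(\Gamma)$ belongs to $\Delta_f(\Gamma)$ if and only if there are $s\ge0$ and $t_g\ge0$ $(g\in G)$, with $s+\sum_gt_g=1$, such that
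\begin{enumerate}
\item[(a)] $[\omega]_{\Gamma^*}=s[\nu_f]_{\Gamma^*}+\sum_{g\in G}t_g[\mu_g]_{\Gamma^*}$;
\item[(b)] $\sum_{g\in G}t_g[\delta_{f^n(g)}]_\Gamma\le\omega$ for every $n\gg1$;
\item[(c)] in case $\xi_f\in\Gamma$, the function $v\mapsto\omega(U_v)$ on the directions at $\xi_f$ vanishes outside the exceptional cycles of the tangent map, and is constant on each of these cycles.
\end{enumerate}
Moreover $\Delta_f^\dag(\Gamma)=\{\omega\in\Delta_f(\Gamma):\omega(\Gamma)=0\}$.
\end{mainth}

In (c), a cycle of directions is called exceptional if $m_v(f)=d$ all along it. When $\xi_f\notin\Gamma$, condition (c) is void and (a) is a formula for $\omega$. In that case, by Proposition \ref{prop:orbit}, the cell of $f^n(g)$ is eventually periodic in $n$ and depends only on the base point of $g$. Thus (b) consists of finitely many linear inequalities.

\subsection{Applications: one vertex, uniqueness, and balanced measures}
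We write $U(x)$ for the cell containing a point $x$. For $\Gamma=\{\cS_G\}$ we identify the cells with the germs at $\cS_G$. If $\cS_G=\xi_f$, then $\Delta_f$ is described by (c) alone. In all other cases it has the following closed form.

\begin{mainth}\label{th:B}
Suppose that $\cS_G\neq\xi_f$, and put $\kappa:=\kappa(\cS_G)$ and $\cS_n:=f^n(\cS_G)$.

$(\mathrm{i})$ If $\kappa=0$, then $\Delta_f=\{[\nu_f]\}$.

$(\mathrm{ii})$ Suppose that $\kappa>0$ and that $\cS_n$ tends to a fixed point $a\in E(f)$. Let $Z$ be the set of germs $g$ at $\cS_G$ with $\kappa(g)>0$, $a\notin U_g$ and $\nu_f(U_g)=0$. Then $\Delta_f$ consists of the measures
\begin{equation}\label{eq:one}
s[\nu_f]+\sigma+(1-s-|\sigma|)[\delta_a],\qquad s\in[0,1],\quad |\sigma|\le\min\{s\,\nu_f(U(a)),\,(1-s)\kappa\}.
\end{equation}
Here $\sigma\ge0$ is a countably supported measure on $Z$, of mass $|\sigma|$, such that $\sigma(g)/\kappa(g)$ takes the same value at equivalent germs. Moreover, one of the following holds.
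\begin{enumerate}
\item[($\alpha$)] We have $\cS_n\in(\cS_G,a)$ for $n\gg1$, and $\nu_f(U(a))=1-\kappa$. If $d$ is a power of $\Char k$, then $\kappa(g)>0$ for every germ $g$ at $\cS_G$. Otherwise $Z=\{\cS_G\}$.
\item[($\beta$)] We have $\cS_n\notin(\cS_G,a)$ for $n\gg1$, $\nu_f(U(a))=1$, and $d$ is a power of $\Char K$. If the tangent map of $f$ at $\cS_n$ is purely inseparable for all $n\gg1$, then $\kappa(g)>0$ for every germ $g$ at $\cS_G$. Otherwise $Z=\{\cS_G\}$.
\end{enumerate}

$(\mathrm{iii})$ In the remaining case $\xi_f$ exists. If $\cS_n$ converges to an exceptional cycle that has a point $a\notin U(\xi_f)$, then
\[
\Delta_f=\{s[\nu_f]+(1-s)[\delta_a]:1/2\le s\le1\}.
\]
Otherwise $f$ is purely inseparable and $\Delta_f=\{\omega:\omega(U(\xi_f))\ge1/2\}$.
\end{mainth}

Okuyama's formula is \eqref{eq:one} in case $(\alpha)$ with $Z=\{\cS_G\}$; his parameter $s'$ is $|\sigma|$. Our last result determines when the description proposed by DeMarco and Faber is valid, and gives a stronger system for which it is always valid.

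\begin{mainth}\label{th:C}
Let $\Gamma$ be a vertex set with $\xi_f\notin\Gamma$.
\begin{enumerate}
\item $\Delta_f(\Gamma)=\{[\nu_f]\}$ if and only if $\kappa$ vanishes on $\Gamma$. This is always so when $E(f)=\emptyset$.
\item Suppose that $f$ is not purely inseparable. Then $\Delta_f(\Gamma)\ne\Bal_f(\Gamma)$ if and only if $E(f)$ is a single point $a$, $\nu_f(U(a))>0$, and $\kappa(\cS)>0$ for some $\cS\in\Gamma$.
\item For every $f$, a measure $\omega\in M^1(\Gamma)$ lies in $\Bal_f(\Gamma)$ if and only if, for each $n$, there is one Radon probability measure $\lambda_n$ with $[L^j\lambda_n]_\Gamma=\omega$ for all $j=0,\dots,n$.
\end{enumerate}
\end{mainth}

The condition in (3) is still a quantized one, since it involves only the projection of $\lambda_n$ to the cells of $\Gamma\cup f(\Gamma)\cup\dots\cup f^n(\Gamma)$.

\subsection*{Organization of the paper}
Section \ref{sec:background} collects standard facts and rewrites \eqref{eq:def} one germ at a time. Section \ref{sec:orbits} studies the orbits on which $\kappa>0$. Theorems \ref{th:A}, \ref{th:B} and \ref{th:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. Section \ref{sec:examples} contains examples.

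\section{Background from Berkovich dynamics}\label{sec:background}

\subsection{Standard facts}
We write $B(b,r)$ for the point of $\sP^1$ given by the disk $|z-b|\le r$.

\begin{fact}[{\cite{RL}, \cite[Chapter 9]{BR}, \cite[\S3]{Fa}}]\label{fact:local}
Let $h\in K(z)$ be non-constant and let $\cS$ be of type II.

(1) The directions at $\cS$ form a projective line over $k$. The tangent map of $h$ at $\cS$ is a rational function over $k$ of degree $\deg_\cS h\ge1$, computed by reduction, and $m_v(h)$ is its local degree at $v$. In particular it is surjective. Multiplicities of germs are multiplicative under composition.

(2) The map $h$ sends a short enough initial segment of a direction $v$ homeomorphically onto an initial segment of $h(v)$, with local degree $m_v(h)$ at each of its points. Also, $h$ is $(\deg h)$-Lipschitz for $\rho$, and $x\mapsto\deg_xh$ is upper semicontinuous.

(3) For each germ $u$ at $\cS$ there is an integer $s_u(h)\ge0$ such that
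\begin{equation}\label{eq:arg}
(h^*\delta_y)(U_u)=s_u(h)+m_u(h)\,1_{U_{h(u)}}(y)\qquad\text{for every }y\in\sP^1 .
\end{equation}
For directions this is \cite[Proposition 3.10]{Fa}. For $u=\cS$ it holds trivially with $s_u(h)=0$.
\end{fact}

\begin{fact}[{\cite{FR}, \cite[Chapter 10]{BR}, \cite[\S5]{Jo}}]\label{fact:dyn}
(1) The set $E(f)$ is the union of the cycles in $\bP^1$ along which the local degree is $d$. These cycles are attracting and disjoint from $\supp\nu_f$.

(2) The map $f$ is injective on $\bP^1$ if and only if it is purely inseparable. In that case $d$ is a power of $p=\Char K$, and $f$ is conjugate to $z^d$, whose exceptional set is $\bP^1(\overline{\mathbb F}_p)$. Otherwise $\#E(f)\le2$, and $f$ is conjugate to $z^{\pm d}$ if $\#E(f)=2$.

(3) If $\xi_f$ exists, then it is of type II and $\nu_f=\delta_{\xi_f}$. Otherwise $\nu_f$ has no atoms. The balanced measures are the countable convex combinations of $\nu_f$ and the uniform measures on exceptional cycles.
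\end{fact}

Let $V$ be an open cell of a vertex set $\Gamma$, and let $u_1,\dots,u_r$ be the directions pointing into $V$ from its boundary points. The complement of $V$ is the disjoint union of the sets $\sP^1\setminus U_{u_i}$. Hence
\begin{equation}\label{eq:determine}
\text{$\omega\in M^1(\Gamma)$ is determined by the numbers $\omega(U_u)$, for $u$ based in $\Gamma$.}
\end{equation}

\subsection{The equations, one germ at a time}
An \emph{extended probability} is the sum of a positive Radon measure and countably many positive multiples of Dirac masses at directions, with total mass $1$. It can be evaluated on any union of cells of any vertex set. For a direction $v$ we set $h^*\delta_v:=\sum_{h(v')=v}m_{v'}(h)\delta_{v'}$, which has mass $\deg h$ by Fact \ref{fact:local}(1). In this way $L$ acts on extended probabilities.

\begin{lemma}\label{lem:key}
Let $\lambda,\lambda'$ be extended probabilities, let $\Gamma$ be a vertex set, and let $n\ge0$.

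$(1)$ For every germ $u$ we have $(L^n\lambda)(U_u)=d^{-n}s_u(f^n)+\kappa_n(u)\lambda(U_{f^n(u)})$. Consequently
\begin{equation}\label{eq:key}
(L^n\lambda-\nu_f)(U_u)=\kappa_n(u)\,(\lambda-\nu_f)(U_{f^n(u)}).
\end{equation}

$(2)$ We have $[L^n\lambda]_\Gamma=[L^n\lambda']_\Gamma$ if and only if $[\lambda]_{f^n(\Gamma)}=[\lambda']_{f^n(\Gamma)}$.

$(3)$ A measure $\omega\in M^1(\Gamma)$ lies in $\Delta_f(\Gamma)$ if and only if, for every $n\gg1$, there is an extended probability $\lambda_n$ with $[\lambda_n]_\Gamma=\omega$ and $[L^n\lambda_n]_\Gamma=\omega$. The last equality is equivalent to
\begin{equation}\label{eq:germwise}
(\omega-\nu_f)(U_u)=\kappa_n(u)\,(\lambda_n-\nu_f)(U_{f^n(u)})\quad\text{for every germ $u$ based in }\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
(1) Put $h=f^n$. For Radon measures, integrate \eqref{eq:arg}. For $\lambda=\delta_v$, take a point $y$ on a very short initial segment of $v$. By Fact \ref{fact:local}(2) and a count of degrees,
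\[
h^*\delta_y=\sum_{h(v')=v}m_{v'}(h)\delta_{y_{v'}},
\]
where $y_{v'}$ is on a very short initial segment of $v'$. So neither side of the formula changes when $\delta_v$ is replaced by $\delta_y$. The general case follows by summation. Subtracting the formula for $\nu_f=L^n\nu_f$ gives \eqref{eq:key}.

(2) This follows from (1) and \eqref{eq:determine}, because $\kappa_n(u)>0$ and every germ based in $f^n(\Gamma)$ is the image of a germ based in $\Gamma$.

(3) Put $\Gamma_n=\Gamma\cup f^n(\Gamma)$. Each element of $M^1(\Gamma_n)$ is the projection of a Radon measure with at most one atom in each cell and no other mass. By (2), therefore, $[L^n\lambda]_\Gamma=d^{-n}(f^n)^*_\Gamma[\lambda]_{\Gamma_n}$ for every $\lambda$. This gives the first assertion. The second follows from \eqref{eq:key} and \eqref{eq:determine}.
\end{proof}

\begin{lemma}\label{lem:mu}
Let $g$ be a germ with $\kappa(g)>0$. Then $\kappa(f^n(g))=1$ for $n\gg1$, and $\mu_g=L^n\delta_{f^n(g)}$ whenever $\kappa(f^n(g))=1$. Moreover
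\begin{equation}\label{eq:blind}
\mu_g(U_u)=\nu_f(U_u)\quad\text{for every germ $u$ with }\kappa(u)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Each factor in the product defining $\kappa(g)$ is either $1$ or at most $1-1/d$, so almost all factors equal $1$. Suppose that $\kappa(f^n(g))=1$. Then, for every $j$, the germ $f^n(g)$ is the only preimage of $f^{n+j}(g)$ under $f^j$. So the class of $g$ is $f^{-n}(f^n(g))$, and $\kappa=\kappa_n$ on this class. This proves the formula for $\mu_g$. Now \eqref{eq:key} gives $|(\mu_g-\nu_f)(U_u)|\le\kappa_n(u)$ for all $n\gg1$, whence \eqref{eq:blind}.
\end{proof}

We shall also use the fact that $\kappa(g)\le\kappa(\cS)$ for every germ $g$ based at $\cS$.

\section{Orbits in the maximal ramification locus}\label{sec:orbits}

In characteristic $0$, the convergence of these orbits to an exceptional cycle is shown in \cite[\S4]{DF} and \cite[\S5]{O1}, and we borrow from there the use of the growth of hyperbolic distances. Kiwi and Nie \cite[\S3]{KN} prove a complex counterpart. The arguments below work in every characteristic.

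\begin{lemma}\label{lem:two}
Let $h\in K(z)$ have degree $e\ge1$, and let $\cS$ be a type II point with $\deg_\cS h=e$. Then $s_v(h)=0$ for every direction $v$ at $\cS$. If $\cS'\neq\cS$ is another such point, then
\[
m_{\dir{\cS\cS'}}(h)=e\qquad\text{and}\qquad\rho(h(\cS),h(\cS'))=e\,\rho(\cS,\cS').
\]
\end{lemma}

\begin{proof}
The first assertion is \eqref{eq:arg} with $y=h(\cS)$. Now let $v=\dir{\cS\cS'}$. Taking $y=h(\cS')$ in \eqref{eq:arg} gives $m_v(h)=e$ and $h(\cS')\in U_{h(v)}$. By \eqref{eq:arg} again, $h^{-1}(U_{h(v)})=U_v$. The same holds with $\cS$ and $\cS'$ exchanged.

Choose coordinates in the source and the target so that $\cS,\cS'$ are $B(0,r),B(0,r')$ with $r<r'$, and their images are $B(0,R),B(0,R')$ with $R<R'$. Then $h$ maps the annulus $r<|z|<r'$ onto the annulus $R<|z|<R'$. All its zeros satisfy $|z|\le r$, and all its poles satisfy $|z|\ge r'$. Hence $|h(z)|$ is a constant multiple of $|z|^e$ on the first annulus, and $R'/R=(r'/r)^e$.
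\end{proof}

\begin{proposition}\label{prop:orbit}
Let $\cS\ne\xi_f$ be a type II point with $\kappa(\cS)>0$, and put $\cS_n=f^n(\cS)$.
\begin{enumerate}
\item Either $\cS_n$ converges to an exceptional cycle, or $f$ is purely inseparable and the $\cS_n$ lie in pairwise distinct directions at $\xi_f$.
\item Let $\Gamma$ be a vertex set. For $n\gg1$, a single component of $\sP^1\setminus\{\cS_n\}$ contains $\Gamma\cup\supp\nu_f$.
\item There is $N$ such that $\kappa(f^N(g))=1$ for every germ $g$ at $\cS$ with $\kappa(g)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $n_0$ with $\kappa(\cS_{n_0})=1$. If $\cS_{n_0}$ were fixed, it would be totally invariant, and then $\cS=\cS_{n_0}=\xi_f$. So it is not fixed, and Lemma \ref{lem:two} gives $\rho(\cS_n,\cS_{n+1})=d^{n-n_0}\rho(\cS_{n_0},\cS_{n_0+1})\to\infty$. Since
\[
\rho(\cS_n,\cS_{n+1})\le(1+d)\rho(\cS_n,\cS_G)+\rho(\cS_G,f(\cS_G)),
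\]
the numbers $r_n:=\exp(-\rho(\cS_n,\cS_G))$ tend to $0$.

For $n\gg1$ put $v_n=\dir{\cS_n\cS_G}$ and $C_n=\sP^1\setminus U_{v_n}$. In one of the coordinates $z$ and $1/z$, the set $C_n$ is a closed Berkovich disk of radius $r_n$ with a center $b_n$ satisfying $|b_n|\le1$. In particular, for $n\gg1$ it misses any given finite subset of $\sH^1$.

\emph{Proof of $(1)$ and $(2)$ when $f$ is not purely inseparable.} Write $f=P/Q$ in lowest terms, and let $\Lambda=KP+KQ$, a subspace of the polynomials of degree at most $d$. If $(z-b)^d\in\Lambda$ for every $b\in K$, then $f$ is injective on $\bP^1$, which is excluded. So there is a linear form $\ell$ vanishing on $\Lambda$ such that the polynomial
\[
\psi(b):=\ell\bigl((z-b)^d\bigr)
\]
is not identically zero.

Consider those $n\gg1$ for which $C_n$ is described in the coordinate $z$. Pick $c\in\bP^1\setminus U_{f(v_n)}$. Since $s_{v_n}(f)=0$, all preimages of $c$ lie in $C_n$ by \eqref{eq:arg}. Hence $\Lambda$ contains a polynomial $\prod_{i=1}^d(z-b_{n,i})$ with $|b_{n,i}-b_n|\le r_n$. Its coefficients differ from those of $(z-b_n)^d$ by at most $r_n$, so $|\psi(b_n)|=O(r_n)$. Thus $b_n$ approaches the finite zero set of $\psi$. The same argument applies in the coordinate $1/z$.

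It follows that the set $A$ of subsequential limits of $(\cS_n)$ is a finite non-empty subset of $\bP^1$. By continuity $f(A)\subset A$, and by upper semicontinuity the local degree of $f$ is $d$ on $A$. So $A$ contains an exceptional cycle. This cycle is attracting, and therefore $\cS_n$ converges to it. Every neighborhood of the cycle then contains $C_n$ for $n\gg1$, so $C_n$ misses $\supp\nu_f$.

\emph{Proof of $(1)$ and $(2)$ when $f$ is purely inseparable.} Here $\supp\nu_f=\{\xi_f\}\subset\sH^1$, which gives (2). For (1), choose the coordinate so that $f=z^d$ and $\cS=B(b,r)$ with $|b|\le1$ and $r<1$. Then $\xi_f=B(0,1)$ and $\cS_n=B(b^{d^n},r^{d^n})$. If the reduction $\tilde b$ is transcendental over $\mathbb F_p$, then the $\tilde b^{d^n}$ are pairwise distinct. Otherwise $|b-a|<1$ for some $a\in\overline{\mathbb F}_p\subset K$. Then $|b^{d^n}-a^{d^n}|=|b-a|^{d^n}\to0$, so $\cS_n$ converges to the cycle of $a$.

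\emph{Proof of $(3)$.} If the tangent map at $\cS_n$ is purely inseparable of degree $d$ for all $n\ge N$, then every germ at $\cS_N$ has $\kappa=1$. Otherwise, infinitely many of these tangent maps are not purely inseparable. Each of those has at most two points of multiplicity $d$, by the Riemann--Hurwitz inequality for its separable part. Three pairwise inequivalent directions at $\cS$ with $\kappa>0$ would give three such points for every $n\gg1$. So the directions at $\cS$ with $\kappa>0$ belong to at most two classes. They are thus finite in number, and (3) follows from Lemma \ref{lem:mu}.
\end{proof}

\section{Proof of Theorem \ref{th:A}}\label{sec:A}

If $\omega_n$ satisfies \eqref{eq:def} and $\cS\in\Gamma$, then $\omega_n(\{\cS\})=\omega(\{\cS\})=\kappa_n(\cS)\,\omega_n(\{f^n(\cS)\})$. This proves the assertion about $\Delta_f^\dag(\Gamma)$.

Let $\omega\in\Delta_f(\Gamma)$, with $\lambda_n$ as in Lemma \ref{lem:key}(3), and let $u$ be a germ based in $\Gamma$ with $\kappa(u)=0$. Letting $n\to\infty$ in \eqref{eq:germwise}, and then using \eqref{eq:germwise} once more, we obtain
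\begin{equation}\label{eq:zero}
\omega(U_u)=\nu_f(U_u),\qquad\text{and}\qquad\lambda_n(U_{f^n(u)})=\nu_f(U_{f^n(u)})\ \text{ whenever $\lambda_n$ is defined}.
\end{equation}
If $\kappa$ vanishes on $\Gamma$, then $\xi_f\notin\Gamma$ and $G=\emptyset$, and \eqref{eq:zero} gives $\Delta_f(\Gamma)=\{[\nu_f]\}$, as required. For one vertex this case goes back to \cite[\S4]{DF}; compare also \cite[\S3]{O2}. From now on we assume that $\kappa$ does not vanish identically on $\Gamma$.

\textbf{(1) The null disks.} Split $\Gamma^*$ into $\Gamma^+$, where $\kappa>0$, and $\Gamma^0$, where $\kappa=0$. Fix $N$ so large that, for every point of $\Gamma^+$, Proposition \ref{prop:orbit}(2) holds for all $n\ge N$ and Proposition \ref{prop:orbit}(3) holds with this $N$.

Let $\cS\in\Gamma^*$ and $n\ge N$. Then some direction $v$ at $f^n(\cS)$ has $\nu_f(U_v)=1$. For $\cS\in\Gamma^+$ this holds by the choice of $N$. For $\cS\in\Gamma^0$, take a type II point $y$ with $\kappa(y)=1$, which exists by our assumption and Lemma \ref{lem:mu}. Since $\mu_y=\delta_y$ and $\kappa(f^n(\cS))=0$, formula \eqref{eq:blind} shows that the direction towards $y$ will do. Put
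\[
C_n(\cS):=\sP^1\setminus U_v .
\]
These closed disks are connected and $\nu_f$-null. No two of them cover $\sP^1$, so any two are nested or disjoint. If $\cS\in\Gamma^+$, then $C_n(\cS)\cap\Gamma=\emptyset$. The set
\[
V_n:=\sP^1\setminus\bigcup_{\cS\in\Gamma^+}C_n(\cS)
\]
is the cell of $f^n(\Gamma^+)$ that carries $\nu_f$.

Given weights $s,t_g\ge0$ of sum $1$, we write
\[
\mu:=s\nu_f+\sum_{g\in G}t_g\mu_g,\qquad\mu^{(n)}:=s\nu_f+\sum_{g\in G}t_g\delta_{f^n(g)} .
\]
By Lemma \ref{lem:mu} and the choice of $N$, we have $L^n\mu^{(n)}=\mu$ for $n\ge N$.

\textbf{(2) The equations at $\xi_f$.} Suppose that $\xi_f\in\Gamma$ and $[\lambda_n]_\Gamma=\omega$. Then \eqref{eq:germwise} holds automatically for $u=\xi_f$. For the directions $v$ at $\xi_f$ it reads
\begin{equation}\label{eq:atxi}
\omega(U_v)=\kappa_n(v)\,\omega(U_{f^n(v)}).
\end{equation}
An exceptional cycle of directions is its own preimage, so (c) implies \eqref{eq:atxi} for all $n$.

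Conversely, assume \eqref{eq:atxi} for all $n\gg1$, and let $\omega(U_v)>0$. Then $\omega(U_{f^n(v)})\ge\omega(U_v)$ for $n\gg1$, so the orbit of $v$ is finite. Also $\kappa(v)\ge\omega(U_v)>0$. Hence the cycle that $v$ falls into is exceptional, and so it contains $v$. Now \eqref{eq:atxi} says that the masses along this cycle are equal. Thus (c) holds.

\textbf{(3) Necessity of (a).} Let $\omega\in\Delta_f(\Gamma)$, and enlarge $N$ so that $\lambda_n$ is defined for all $n\ge N$. Condition (c) holds by step (2). Let $V\ne V_N$ be a cell of $f^N(\Gamma^+)$ with $\lambda_N(V)>0$. We claim that $f^N(g_V)$ lies in $V$ for some $g_V\in G$. There are three cases.
\begin{itemize}
\item If $V=\{f^N(\cS)\}$ with $\cS\in\Gamma^+$, take $g_V=\cS$.
\item Suppose that $V$ is open and has distinct boundary points $y,y'$. Then $\kappa(y)=\kappa(y')=1$. Lemma \ref{lem:two}, applied to all iterates of $f$, gives $\kappa(\dir{yy'})=1$. Take for $g_V$ a direction based in $\Gamma^+$ that $f^N$ maps to $\dir{yy'}$.
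\item Suppose that $V$ is open and has only one boundary point. Then $V=U_{f^N(u)}$ for a direction $u$ based in $\Gamma^+$. Since $\lambda_N(V)>0=\nu_f(V)$, formula \eqref{eq:zero} forces $\kappa(u)>0$. Take $g_V=u$.
\end{itemize}
Set $s=\lambda_N(V_N)$ and $t_{g_V}=\lambda_N(V)$, and let all other $t_g$ be $0$. Then $\mu^{(N)}$ and $\lambda_N$ have the same projection to the cells of $f^N(\Gamma^+)$. By Lemma \ref{lem:key}(2), $[\mu]_{\Gamma^+}=[\omega]_{\Gamma^+}$. For germs $u$ based in $\Gamma^0$, formulas \eqref{eq:blind} and \eqref{eq:zero} give $\mu(U_u)=\nu_f(U_u)=\omega(U_u)$. So (a) follows from \eqref{eq:determine}.

\textbf{(4) Necessity of (b).} Keep these weights and let $n\ge N$. By Lemma \ref{lem:key}(2), the germ $f^n(g)$ lies in $V_n$ if and only if $[\mu_g]_{\Gamma^+}=[\nu_f]_{\Gamma^+}$. This condition does not depend on $n$, and it fails for $n=N$ when $t_g>0$. So whenever $t_g>0$, the germ $f^n(g)$ lies in one of the disks $C_n(\cS)$ with $\cS\in\Gamma^+$.

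Let $C$ run over the maximal ones among these disks. They are pairwise disjoint. Each is connected and misses $\Gamma$, so it is contained in one cell of $\Gamma$. Since $[L^n\mu^{(n)}]_{\Gamma^+}=[\omega]_{\Gamma^+}=[L^n\lambda_n]_{\Gamma^+}$, Lemma \ref{lem:key}(2) gives $\mu^{(n)}(C)=\lambda_n(C)$. For every cell $U$ of $\Gamma$ we conclude that
\[
\sum_{g:\ f^n(g)\text{ lies in }U}t_g=\sum_{C\subset U}\mu^{(n)}(C)=\sum_{C\subset U}\lambda_n(C)\le\lambda_n(U)=\omega(U).
\]
This is (b).

\textbf{(5) Sufficiency.} Assume (a), (b) and (c). Let $n\ge N$ be so large that the inequality in (b) holds.

We claim that every cell $U$ of $\Gamma$ with $\omega(U)>0$ contains a point $y_U$ outside all the disks $C_n(\cS)$, $\cS\in\Gamma^*$. Suppose not. The connected set $U$ is then covered by finitely many disjoint closed disks, so its closure $\overline U$ lies in a single $C_n(\cS)$. Since $\overline U$ meets $\Gamma$, we must have $\cS\in\Gamma^0$. Since $C_n(\cS)$ is $\nu_f$-null, we have $\xi_f\notin\overline U$, so $U$ is also a cell of $\Gamma^*$. Now (a) and \eqref{eq:blind} give
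\[
\omega(U)=\mu(U)\le\mu(C_n(\cS))=\nu_f(C_n(\cS))=0,
\]
a contradiction. This proves the claim.

By (b), the measure $\eta:=\omega-\sum_gt_g[\delta_{f^n(g)}]_\Gamma$ is non-negative, and its mass is $s$. Define
\[
\lambda_n:=\sum_{U:\ \omega(U)>0}\eta(U)\,\delta_{y_U}+\sum_{g\in G}t_g\delta_{f^n(g)} .
\]
Clearly $[\lambda_n]_\Gamma=\omega$. All the points $y_U$ lie in the cell of $f^n(\Gamma^*)$ that carries $\nu_f$. Hence $\lambda_n$ and $\mu^{(n)}$ have the same projection to the cells of $f^n(\Gamma^*)$. By Lemma \ref{lem:key}(2) and (a),
\[
[L^n\lambda_n]_{\Gamma^*}=[\mu]_{\Gamma^*}=[\omega]_{\Gamma^*}.
\]
So \eqref{eq:germwise} holds for the germs based in $\Gamma^*$. If $\xi_f\in\Gamma$, it holds for the germs at $\xi_f$ by (c) and step (2). Therefore $\omega\in\Delta_f(\Gamma)$. \qed

\section{Proof of Theorem \ref{th:B}}\label{sec:B}

\begin{lemma}\label{lem:poly}
Let $f$ be a polynomial, and let $\cS$ be a type II point such that $\kappa(\cS)>0$ and $\cS_n:=f^n(\cS)=B(b_n,r_n)$ tends to $\infty$. Then one of the following holds.
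\begin{enumerate}
\item[($\alpha$)] For $n\gg1$ we have $\cS_n=B(0,r_n)$, and the tangent map at $\cS_n$ is $\zeta\mapsto\zeta^d$.
\item[($\beta$)] For $n\gg1$ we have $|b_n|>r_n$, and $d$ is a power of $\Char K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the leading coefficient of $f$, and put $R_n=\max\{|b_n|,r_n\}$. Then $R_n\to\infty$, so $R_{n+1}=|c|R_n^d$ for $n\gg1$. Write $f(b+w)=\sum_if_i(b)w^i$. For $n\gg1$ we have $\deg_{\cS_n}f=d$, which means that
\begin{equation}\label{eq:taylor}
|f_i(b_n)|\,r_n^i\le|c|\,r_n^d=r_{n+1}\qquad(1\le i\le d).
\end{equation}
Hence $R_{n+1}/r_{n+1}=(R_n/r_n)^d$. So the ratio $R_n/r_n$ either equals $1$ eventually or tends to $\infty$.

In the first case $\cS_n=B(0,r_n)$ with $r_n\to\infty$, and $cz^d$ strictly dominates the other terms of $f$ there. This is $(\alpha)$. In the second case, suppose that $\binom di\neq0$ in $K$ for some $0<i<d$. Then $|f_i(b_n)|=|\binom dic|R_n^{d-i}$ for $n\gg1$, and \eqref{eq:taylor} bounds $R_n/r_n$, a contradiction. So all these binomial coefficients vanish in $K$, that is, $d$ is a power of $\Char K$.
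\end{proof}

\begin{lemma}\label{lem:mono}
Let $f=z^{\pm d}$, where $d$ is not a power of $\Char K$. Then every germ $g$ with $\kappa(g)>0$ is based on the axis $(0,\infty)$ and has $\kappa(g)=1$. In particular $\mu_g=\delta_g$.
\end{lemma}

\begin{proof}
The point $\xi_f$ is on the axis. For any other base point, apply Proposition \ref{prop:orbit} and Lemma \ref{lem:poly} to $f^2=z^{d^2}$, which commutes with $1/z$. Some iterate of the base point then lies on the axis, and the axis is totally invariant. Along the axis all tangent maps are $\zeta\mapsto\zeta^{\pm d}$. The directions of multiplicity $d$ are therefore either all directions or the two axial ones, and both sets are totally invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Case (i) is immediate from Theorem \ref{th:A}.

\textbf{Case (ii).} After a conjugation fixing $\cS_G$, we may assume that $a=\infty$, so that $f$ is a polynomial. Call a germ $u$ at $\cS_G$ \emph{finite} if it differs from $v_\infty:=\dir{\cS_G\infty}$. For finite $u$, formula \eqref{eq:arg} with $y=\infty$ gives $s_u(f^n)=0$ and $\infty\notin U_{f^n(u)}$. So $v_\infty$ is equivalent to no finite germ, $\kappa(v_\infty)=\kappa$, and
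\begin{equation}\label{eq:finite}
(L^n\lambda)(U_u)=\kappa_n(u)\,\lambda(U_{f^n(u)})\qquad\text{for finite }u.
\end{equation}
Take $\lambda=\delta_{f^n(g)}$ with $g\in G$ and $n\gg1$. We obtain $[\mu_{v_\infty}]=[\delta_\infty]$ and, for finite $g$,
\[
[\mu_g]=\sigma_g+(1-\kappa)[\delta_\infty],\qquad\sigma_g:=\sum_{u\sim g,\ u\text{ at }\cS_G}\kappa(u)\delta_u .
\]
Here $\sigma_g$ has mass $\kappa$ by Fact \ref{fact:local}(1).

For $n\gg1$, the direction $w_n:=\dir{\cS_n\cS_G}$ carries $\nu_f$, by Proposition \ref{prop:orbit}(2). Take $\lambda=\nu_f$ in \eqref{eq:finite}. It shows that a finite germ $u$ has $\nu_f(U_u)>0$ if and only if $f^n(u)=w_n$. In that case $\kappa(u)=\nu_f(U_u)$, and $[\mu_u]=[\nu_f]$ by Lemma \ref{lem:key}(2). In particular, a germ at $\cS_G$ that is equivalent to a member of $Z$ belongs to $Z$.

In Theorem \ref{th:A}, the weights of the finite germs charged by $\nu_f$ may be moved into $s$. This leaves (a) unchanged and only weakens (b). Condition (a) then reads
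\[
\omega=s[\nu_f]+\sigma+(1-s-|\sigma|)[\delta_\infty],\qquad\sigma=\sum_{g\in Z}t_g\sigma_g,\qquad|\sigma|=\kappa\sum_{g\in Z}t_g .
\]
The measures $\sigma$ of this form are exactly those for which $\sigma(g)/\kappa(g)$ is constant on classes. The requirement $t_{v_\infty}\ge0$ means that $|\sigma|\le(1-s)\kappa$. Condition (b) means that $1-s\le\omega(U(\infty))$, that is, $|\sigma|\le s\nu_f(U(\infty))$. This proves \eqref{eq:one}.

Now apply Lemma \ref{lem:poly}. In case $(\alpha)$ we have $\cS_n\in(\cS_G,\infty)$, and $w_n$ points towards $0$. So the finite germs have total $\nu_f$-mass $\kappa$. If $d$ is a power of $\Char k$, then $\zeta^d$ has multiplicity $d$ everywhere, and every germ at $\cS_G$ has $\kappa>0$. Otherwise $\zeta^d$ has multiplicity $d$ only at $0$ and $\infty$. A finite direction with $\kappa>0$ is then eventually mapped to $w_n$, so $Z=\{\cS_G\}$.

In case $(\beta)$ we have $\cS_n\notin(\cS_G,\infty)$, and $w_n$ points towards $\infty$. So $\nu_f(U(\infty))=1$. Suppose that some finite direction has $\kappa>0$. Then for $n\gg1$ the tangent map at $\cS_n$ is a polynomial with a finite point of multiplicity $d$. It has the form $c_1(\zeta-\zeta_0)^d+c_2$, which is purely inseparable. Conversely, if the tangent maps are eventually purely inseparable, then every germ at $\cS_G$ has $\kappa>0$.

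\textbf{Case (iii).} By Proposition \ref{prop:orbit} and Fact \ref{fact:dyn}, either $f$ is purely inseparable, or $f$ is conjugate to $z^{-d}$ with $d$ not a power of $\Char K$. In both cases $\xi_f$ exists; put $W=U(\xi_f)$. Moreover $\mu_g=\delta_g$ for all $g\in G$. Indeed, in the first case every germ has $\kappa=1$, and in the second case Lemma \ref{lem:mono} applies.

Move the weight of the germ $\dir{\cS_G\xi_f}$ into $s$. Then (a) says that $\omega$ is carried by $W$ and $G$, with $s=\omega(W)$. Condition (b) says that
\[
1-\omega(W)\le\omega(U(\cS_n))\qquad\text{for }n\gg1 .
\]
The disk $\sP^1\setminus W$ lies in one direction at $\xi_f$, and distinct exceptional points lie in distinct directions at $\xi_f$. So this disk contains at most one exceptional point. As we are not in case (ii), Proposition \ref{prop:orbit}(1) shows that $\cS_n\in W$ for infinitely many $n$. These $n$ impose the condition $\omega(W)\ge1/2$.

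Suppose that there is a limit cycle and that it has a point $a\notin W$. The remaining large $n$ then impose $1-\omega(W)\le\omega(U(a))$, which says that $\omega$ is carried by $W$ and $U(a)$. Since $\dir{\cS_Ga}\in G$, we obtain the first formula. If $f$ is not purely inseparable we are always in this situation, because $\cS_G$ lies between the two exceptional points by Lemma \ref{lem:mono}. In the remaining situation $f$ is purely inseparable, $G$ contains every germ at $\cS_G$, and $\cS_n\in W$ for all $n\gg1$. This gives the second formula.
\end{proof}

\section{Proof of Theorem \ref{th:C}}\label{sec:C}

Since $\xi_f\notin\Gamma$, no balanced measure charges $\Gamma$, by Fact \ref{fact:dyn}(3).

\textbf{(1)} If $\kappa$ vanishes on $\Gamma$, then uniqueness holds by Theorem \ref{th:A}. If $E(f)=\emptyset$, then $f$ is not purely inseparable, so $\kappa$ vanishes on $\Gamma$ by Proposition \ref{prop:orbit}(1).

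Now let $\cS\in\Gamma$ have $\kappa(\cS)>0$. By Proposition \ref{prop:orbit}(1), for $n\gg1$ the point $f^n(\cS)$ lies in one of the cells of an exceptional cycle, or in $U(\xi_f)$. If $\nu_f$ charges each of these finitely many cells, then Theorem \ref{th:A} gives
\begin{equation}\label{eq:spurious}
(1-t)[\nu_f]+t[\mu_\cS]\in\Delta_f(\Gamma)\setminus\Bal_f(\Gamma)\qquad\text{for }0<t\ll1,
\end{equation}
because this measure satisfies (b) and charges $\cS$. Otherwise some exceptional cycle meets a $\nu_f$-null cell. The uniform measure on that cycle projects to an element of $\Delta_f(\Gamma)$ other than $[\nu_f]$.

\textbf{(2)} The stated conditions are sufficient by \eqref{eq:spurious}. For the converse, by (1) it remains to show that every $\omega\in\Delta_f(\Gamma)$ lies in $\Bal_f(\Gamma)$ in two cases. Take weights for $\omega$ as in Theorem \ref{th:A}.

First suppose that $E(f)=\{a\}$ and $\nu_f(U(a))=0$. Then (a) and (b) give $\sum_gt_g\le\sum_gt_g\mu_g(U(a))$. So $[\mu_g]=[\delta_a]$ whenever $t_g>0$, and $\omega\in\Bal_f(\Gamma)$.

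Next suppose that $\#E(f)=2$. We may assume that $f$ is as in Lemma \ref{lem:mono}. Put $W=U(\xi_f)$. For $b\in\{0,\infty\}$, let $D_b$ be the component of $\sP^1\setminus W$ containing $b$, with $D_b=\emptyset$ if $b\in W$, and put $\tau_b=\omega(D_b)$. We have $\omega=s[\delta_{\xi_f}]+\sum_gt_g[\delta_g]$, and each $g\in G$ lies in $W$, $D_0$ or $D_\infty$. If $g$ lies in $D_b$, then $f^n(g)$ lies in $U(f^n(b))$ for $n\gg1$. So (b) gives
\[
\tau_b\le\omega\bigl(U(f^n(b))\bigr)\qquad\text{for }n\gg1 .
\]
Even $n$ show that all the mass of $D_b$ is in $U(b)$. Hence
\[
\omega=(1-\tau_0-\tau_\infty)[\nu_f]+\tau_0[\delta_0]+\tau_\infty[\delta_\infty].
\]
This settles the case $f=z^d$. For $f=z^{-d}$, odd $n$ give $\tau_0=\tau_\infty$ if neither exceptional point is in $W$, and $\tau_b\le1/2$ if only $b$ is outside $W$. In all cases $\tau:=\max\{\tau_0,\tau_\infty\}\le1/2$, and $\omega$ is the projection of the balanced measure $(1-2\tau)\nu_f+\tau(\delta_0+\delta_\infty)$.

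\textbf{(3)} If $\omega=[\nu]$ with $\nu$ balanced, take $\lambda_n=\nu$. For the converse we combine Krylov--Bogolyubov averaging with a comparison of masses like those in \cite{O2,O3}. The averages $\bar\lambda_n=\frac1n\sum_{j=0}^{n-1}L^j\lambda_n$ satisfy $[\bar\lambda_n]=\omega$ and $\|L\bar\lambda_n-\bar\lambda_n\|\le2/n$ in total variation. Since $L$ is weakly continuous, any weak cluster point $\nu$ of $(\bar\lambda_n)$ is balanced. For an open cell $U$, the function $\lambda\mapsto\lambda(U)$ is weakly lower semicontinuous, so $\nu(U)\le\omega(U)$. Also $\nu(\Gamma)=0$. Thus $[\nu]\le\omega$, and equality holds because both have mass $1$. \qed

\section{Examples}\label{sec:examples}

We identify the directions at $\cS_G$ with the points of $\bP^1(k)$, and write $\mathbf e_\zeta$ for the unit mass on the direction $\zeta$.

\subsection{Without tameness}
Consider Okuyama's polynomial $f(z)=z^2+t^{-1}z$ from \cite[\S7]{O1}, now over any $K$, with $T:=|t|^{-1}>1$. For $n\ge1$ we have $f^n(\cS_G)=B(0,T^{2^{n-1}})$. The successive tangent maps along this orbit are $\zeta$, $\zeta^2+\zeta$, $\zeta^2$, $\zeta^2,\dots$. So we are in case $(\alpha)$ of Theorem \ref{th:B}, with
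\[
\kappa(\cS_G)=\tfrac12,\qquad[\nu_f]=\tfrac14\mathbf e_0+\tfrac14\mathbf e_{-1}+\tfrac12\mathbf e_\infty .
\]
Now let $\Char k=2$, for instance $K=\mathbb C_2$ and $t=2$. Every $\zeta\in k$ has $\kappa(\zeta)=1/4$, and the only other germ at $\cS_G$ equivalent to it is $\zeta+1$. Taking $s=1/2$ and $|\sigma|=1/4$ in \eqref{eq:one}, we find
\[
\tfrac18(\mathbf e_0+\mathbf e_1+\mathbf e_\zeta+\mathbf e_{\zeta+1})+\tfrac12\mathbf e_\infty\in\Delta_f^\dag\qquad\text{for every }\zeta\in k\setminus\mathbb F_2 .
\]
So $\Delta_f^\dag$ can be infinite-dimensional even in characteristic $0$.

\subsection{With two vertices}
Take the same polynomial over any $K$. Let $\Gamma=\{\cS_G,B(0,T^{-1/2})\}$, and let $A$ be the annulus between the two vertices. Since $|f^2|>T^{3/2}$ on $A$, this annulus lies in the basin of $\infty$, and no balanced measure charges it. The direction $g=\dir{\cS_G0}$ lies in $A$ and has $\kappa(g)=1/4$. Moreover $\mu_g(U(\infty))=\nu_f(U(\infty))=1/2$. By Theorem \ref{th:A}, the measure $\frac12[\nu_f]+\frac12[\mu_g]$ belongs to $\Delta_f^\dag(\Gamma)$, and it charges $A$. So the equality $\Delta_f^\dag(\Gamma)=\Bal_f(\Gamma)$, which holds in the tame one-vertex setting of \cite{O1}, fails for two vertices even in residue characteristic $0$.

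\subsection{In positive characteristic}
Let $\Char K=p>0$, and consider the separable polynomial
\[
f(z)=z^p+\varepsilon z+c,\qquad0<|\varepsilon|<1<|c|.
\]
For $n\ge1$ we have $f^n(\cS_G)=B(f^n(0),1)$ and $|f^n(0)|=|c|^{p^{n-1}}$, and every tangent map along the orbit is $\zeta\mapsto\zeta^p$. This is case $(\beta)$ of Theorem \ref{th:B} with $\kappa=1$, and distinct germs at $\cS_G$ are inequivalent. Hence
\[
\Delta_f=\{\omega\in M^1(\{\cS_G\}):\omega(U(\infty))\ge1/2\},
\]
although every balanced measure projects to $\mathbf e_\infty$. Neither alternative of the dichotomy in \cite[Theorem A]{O1} holds for this map.

\begin{thebibliography}{99}

\bibitem{BR} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem{DF} L. DeMarco and X. Faber, \emph{Degenerations of complex dynamical systems}, Forum Math. Sigma 2 (2014), e6.

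\bibitem{Fa} X. Faber, \emph{Topology and geometry of the Berkovich ramification locus for rational functions}, Manuscripta Math. 142 (2013), 439--474.

\bibitem{Fav} C. Favre, \emph{Degeneration of endomorphisms of the complex projective space in the hybrid space}, J. Inst. Math. Jussieu 19 (2020), 1141--1183.

\bibitem{FG} C. Favre and C. Gong, \emph{Non-Archimedean techniques and dynamical degenerations}, arXiv:2406.15892.

\bibitem{FR} C. Favre and J. Rivera-Letelier, \emph{Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique}, Proc. Lond. Math. Soc. 100 (2010), 116--154.

\bibitem{Jo} M. Jonsson, \emph{Dynamics on Berkovich spaces in low dimensions}, in: Berkovich spaces and applications, Lecture Notes in Math. 2119, Springer, 2015, 205--366.

\bibitem{KN} J. Kiwi and H. Nie, \emph{Compactifications and measures for rational maps}, arXiv:2412.19651.

\bibitem{O1} Y. Okuyama, \emph{On a degenerating limit theorem of DeMarco--Faber}, Publ. Res. Inst. Math. Sci. 60 (2024), 71--107; arXiv:2003.14252.

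\bibitem{O2} Y. Okuyama, \emph{The intrinsic reductions and the intrinsic depths in non-archimedean dynamics}, arXiv:2408.04415.

\bibitem{O3} Y. Okuyama, \emph{Hybrid limits and degenerating limits for the canonical equilibrium measures of rational functions}, arXiv:2611.39608.

\bibitem{RL} J. Rivera-Letelier, \emph{Dynamique des fonctions rationnelles sur des corps locaux}, Ast\'erisque 287 (2003), 147--230.

\end{thebibliography}

\end{document}
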